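\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathrm U}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Miyawaki lifts with respect to Hermitian Maass lifts as theta lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
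Ito determined the Miyawaki lifts from $\U(1)$ to $\U(3)$ whose kernel is a Hermitian Maass lift. We give a shorter proof. The theta kernel of $\U(3)\times\U(1,1)$ extends to a subgroup of $\U(2,2)\times\U(1,1)$, and Fubini's theorem then identifies each Miyawaki lift, as a function, with a theta lift from $\U(1,1)$. The local form of this identity locates the kernel in its A-packet, by one argument for finite and real places. We also correct an inequality in the archimedean part of the statement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Miyawaki lift, introduced by Ikeda \cite{Ik}, is the integral transform whose kernel is an Ikeda lift restricted to a product of two smaller groups. It was carried over to Hermitian modular forms by Atobe and Kojima \cite{AK}, and to automorphic representations by Atobe \cite{At20} and Ito \cite{It}. An unramified computation gives its near equivalence class. That computation does not tell whether the lift is square integrable, whether it is nonzero, or which members of the A-packet it contains.

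Ito settled these three points for the lift from $\U(1)$ to $\U(3)$. Let $\tau$ be a cuspidal representation of $\U(1,1)$ with parameter $\phi\otimes\chi$ as in \S\ref{ss:ikeda}. Its Hermitian Maass lift $I_2(\tau)$ is the representation of $\U(2,2)$ with parameter $\phi[2]$ and with the same characters $\eta_v$ of the local component groups. Let $\gamma$ be an automorphic character of $\U(1)$, with parameter $\check\gamma$.

\begin{theo}[Ito; see Theorem \ref{T:main}]
If $\phi\ne\check\gamma\boxplus\check\gamma^{-1}$, then the Miyawaki lift $\cM_{I_2(\tau)}(\gamma)$ is cuspidal, and
\[
\cM_{I_2(\tau)}(\gamma)\simeq\bigotimes_v\pi\bigl(\phi_v\oplus\check\gamma_v^{-1},(\eta_v,1)\bigr).
\]
It is irreducible if every factor on the right is nonzero, and it is zero otherwise.
\end{theo}

The only earlier proof we know is that of \cite{It}. It identifies $I_2(\tau)$ with a similitude theta lift to $\mathrm{GO}(4,2)$ by computing the local symplectic--orthogonal correspondence case by case. It then proves square integrability of the Miyawaki lift from constant terms, and detects the constituents by a see-saw identity and a pole of an L-function of $\U(3)$.

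We keep Ito's starting point, which is to combine the accidental isomorphism with the inclusion $\U(3)\subset\mathrm{SO}(4,2)$. Restricting orthogonal theta kernels to unitary groups goes back to Kudla \cite{Ku79,Ku84}; for the classical Hermitian Maass lift see \cite{Ko,At15}. We use the kernel on the group
\[
R=\{(g,w)\in\U(2,2)\times\U(1,1)\mid\det g\det w=1\},
\]
a variant of the similitude construction of \cite{HK}. The part of $R$ lying over $\U(1)\times\U(3)$ is isomorphic to the dual pair $\U(3)\times\U(1,1)$. This shortens both halves of the proof.
\begin{itemize}
\item The integral over $\SL_2$ defining the kernel and the integral over $\U(1)$ defining the Miyawaki lift combine into one integral over $\U(1,1)$. So the Miyawaki lift is a theta lift pointwise (Proposition \ref{P:point}). Its growth, near equivalence class and constituents need no separate study.
\item Locally, the same fact computes the restriction of the kernel to $\U(3)$. A single Whittaker functional on $\U(3)$ then determines its position in the A-packet (\S\ref{ss:labels}). For the symplectic--orthogonal pair we need no Howe duality, conservation relation, Langlands parameters of ramified lifts or correspondence of $K$-types.
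\end{itemize}
The main results we quote are of the kinds also quoted in \cite{It}: the endoscopic classification and the structure of its packets, the local theta correspondence for $(\U(1,1),\U(3))$, and the nonvanishing criterion given by the Rallis inner product formula. No result of \cite{It} is assumed.

Section \ref{S:ec} lists what we need from the endoscopic classification, and \S\ref{S:im} gives the precise statement. The kernel is constructed and identified with $I_2(\tau)$ in \S\ref{S:hm}. The theorem is deduced in \S\ref{S:mt}.

\subsection*{Notation}
Let $E/F$ be a quadratic extension of number fields, with conjugation $c$ and quadratic character $\epsilon_{E/F}$. We write $\A$ for the adeles of $F$, put $[G]=G(F)\backslash G(\A)$ and $|a|_E=|aa^c|_F$, and fix a nontrivial character $\psi_F$ of $\A/F$. The quotients $[G]$ over which we integrate have volume one. For characters $\xi$ of $E_v^\times$ and $\gamma$ of $\U(1)$ we put $\xi^*(a)=\xi(a^c)^{-1}$ and $\check\gamma(a)=\gamma(a/a^c)$. The twist by $\gamma\circ\det$ is written $\otimes\gamma$. The character $re^{i\theta}\mapsto e^{ik\theta}$ of $\C^\times$ is $\chi_k$. Parabolic induction is normalized.

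Let $\mathbb H$ be the hyperbolic Hermitian plane, and let $V=\mathbb H^2=V_1\perp V_2$ with $\dim V_1=1$. We put
\[
G=\U(V),\qquad \widetilde G=\GU(V),\qquad H=\U(V_2),
\]
and write elements of $\U(V_1)\times H\subset G$ as $(\alpha,h)$. The similitude factor is $\nu$, and $P\subset G$ is the stabilizer of a totally isotropic plane $L$. Since $L$ meets $V_2$, the group $H$ is the quasisplit group $\U(3)$.

Let $G'=\U(1,1)$ be the unitary group of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It contains $m(a)=\mathrm{diag}(a,(a^c)^{-1})$ and $n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, and we give it the Whittaker datum $n(b)\mapsto\psi_F(b)$. By Hilbert's Theorem 90, over $F$, $F_v$ or $\A$ the sequence
\begin{equation}\label{exact}
1\to\SL_2\to G'\xrightarrow{\det}\U(1)\to1
\end{equation}
is exact, and every element of $G'$ lies in some coset $\SL_2\cdot m(a)$.

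All representations are smooth. At archimedean places they are Fr\'echet representations of moderate growth, maps are continuous, and tensor products are completed. By the Casselman--Wallach theorem, a map into an admissible representation of finite length has closed image. Our statements are therefore equivalent to their $K$-finite versions; for the theta correspondence see \cite{BS}.

\section{Endoscopic classification for quasisplit unitary groups}\label{S:ec}

The theorem is formulated in terms of the classification of \cite{Mo}, which we take as given.

\subsection{Local theory}\label{ss:local}
At a nonsplit place $v$, an A-parameter $\psi$ of $\U(n)$ is an $n$-dimensional representation of $L_{E_v}\times\SL_2(\C)$ which is conjugate selfdual with parity $(-1)^{n-1}$. We write $[d]$ for the $d$-dimensional irreducible representation of the second factor, and $S_d$ for that of the $\SL_2(\C)$ inside $L_{E_v}$ when $v$ is finite. Let $\cS_\psi$ be the component group of the centralizer of $\psi$, and $\overline\cS_\psi$ its quotient by the class of $-1$.

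The packet $\Pi_\psi$ is a finite multiset of representations. A Whittaker datum assigns to each member a character of $\overline\cS_\psi$, which we call its \emph{label}. The sum of the members with label $\eta$ is $\pi(\psi,\eta)$. At a split place the packet has one member and $\overline\cS_\psi$ is trivial. We use the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $\psi$ is bounded on the Weil group, the members are irreducible and unitary. If such a $\psi$ factors through a Levi subgroup, they are the summands of the representations induced from the packet of that subgroup. If $\psi$ is unbounded, they are by definition the full induced representations from the Levi subgroup determined by the exponents.
\item If $\psi$ is a bounded L-parameter, then $\Pi_\psi$ is the tempered L-packet. The labelling is injective, and bijective if $v$ is finite. The member with trivial label is the unique one that is generic for the chosen datum (see \cite{At17}). The central character corresponds to $\det\psi$. Twisting by $\gamma$ replaces $\psi$ by $\psi\otimes\check\gamma$ and preserves labels.
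\item If $\psi$ is bounded, then $\Pi_\psi$ contains the L-packet of $\phi_\psi(w)=\psi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$, compatibly with labels \cite[Proposition 8.4.1]{Mo}.
\item If $v$ is finite and $\psi$ is bounded and trivial on the $\SL_2(\C)$ inside $L_{E_v}$, then $\Pi_\psi$ is the Aubert dual of a tempered L-packet. Its members are distinct and its labelling is bijective (\cite[\S8.2]{Mo}, \cite{AGIKMS}).
\item If $\psi$ is bounded and $\psi(1,-1)$ is central, the sum of the members of $\Pi_\psi$ is stable. It transfers to the Whittaker normalized twisted character of the representation of $\GL_n(E_v)$ with parameter $\phi_\psi$ \cite[Theorem 3.2.1]{Mo}. Transfer commutes with parabolic induction.
\end{enumerate}

\subsection{Global theory}
The discrete spectrum of $\U(n)$ is the sum of its near equivalence classes $L^2_\psi$, indexed by the discrete global A-parameters $\psi$. By \cite[Theorem 2.5.2]{Mo},
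\[
L^2_\psi\simeq\bigoplus_{(\eta_v)}\bigotimes_v\pi(\psi_v,\eta_v).
\]
Here the $\eta_v$ are almost all trivial, and their product on the global component group is a fixed character $\epsilon_\psi$.

\section{Ikeda lifts and Miyawaki lifts}\label{S:im}

\subsection{Ikeda lifts}\label{ss:ikeda}
Let $\phi$ be the base change to $E$ of a unitary cuspidal representation $\pi$ of $\GL_2(\A)$ with central character $\epsilon_{E/F}$. Either $\phi$ is cuspidal, or $\phi=\mu\boxplus\mu^{-1}$ with $\mu|_{\A^\times}=1$ and $\mu^2\ne1$. Each $\phi_v$ has trivial determinant. Since $\pi_v$ is unitary and generic,
\begin{equation}\label{bound}
\text{$\phi_v$ is bounded, or $\phi_v=\xi\oplus\xi^{-1}$ with $|\xi|=|\cdot|_E^t$ and $0<t<\tfrac12$.}
\end{equation}
Principal series of $\U(1,1)$ and $\U(3)$ with such an exponent $t$ are irreducible. So the packets of these two groups that occur below are L-packets.

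Fix an automorphic character $\chi$ of $\A_E^\times$ extending $\epsilon_{E/F}$. Then $\phi\otimes\chi$ and $\psi=\phi[2]$ are discrete parameters of $G'$ and $G$. They have the same component groups, locally and globally, and $\epsilon_{\phi\otimes\chi}=\epsilon_\psi=1$.

Call $v$ \emph{endoscopic} if it is nonsplit and $\phi_v=\mu\oplus\mu^{-1}$ with $\mu|_{F_v^\times}=1$. The group $\overline\cS_{\psi_v}$ has order two at endoscopic places and is trivial at the others. We therefore write labels as signs, and put
\[
\tau_v^\eta=\pi(\phi_v\otimes\chi_v,\eta).
\]
This is irreducible for every label $\eta$. The two multiplicity formulas impose the same condition on $(\eta_v)$. If $\phi$ is cuspidal, there is no condition. Otherwise all nonsplit places are endoscopic, and the condition is $\prod_v\eta_v=1$.

For such a family, $\tau=\bigotimes_v\tau_v^{\eta_v}$ is a cuspidal representation of $G'(\A)$ with central character $\chi|_{\U(1)}$. Its Ikeda lift, or Hermitian Maass lift, is
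\[
I_2(\tau)=\bigotimes_v\pi(\psi_v,\eta_v)\subset L^2_\psi.
\]
Any Whittaker datum of $G$ may be used here.

\subsection{The A-packet $\Pi_{\psi_v}$}
The next lemma collects known facts. It shows that $L^2_\psi$ is multiplicity free, so that $I_2(\tau)$ is a well-defined space of automorphic forms.

\begin{lemm}\label{L:packet}
The members of $\Pi_{\psi_v}$ are irreducible and pairwise inequivalent. Each $\pi(\psi_v,\eta)$ is irreducible, with one exception: at a real endoscopic place, $\pi(\psi_v,-1)$ has two summands, which are exchanged by a similitude with negative factor.

If $v$ is endoscopic, $\pi(\psi_v,1)$ embeds in $\Ind_P^G(\rho|\det|_E^{-1/2})$, where $\rho$ is the tempered representation of $\GL_2(E_v)$ with parameter $\phi_v$.
\end{lemm}

\begin{proof}
At a split place, the only member is irreducible by (a) if $\phi_v$ is bounded. Otherwise it is a Stein complementary series by \eqref{bound}, and is again irreducible \cite{Ta,Vo}. Let $v$ be nonsplit.

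Suppose that $\phi_v$ is reducible and $v$ is not endoscopic. Then $\phi_v=\xi\oplus\xi^*$, where $\xi|_{F_v^\times}\neq1$ and the exponent of $\xi$ has absolute value less than $\frac12$. For such $\xi$, the representation $\Ind_P^G(\xi\circ\det)$ is irreducible \cite{KS,Le}. It is the only member by (a).

At a real endoscopic place, $\psi_v=\chi_k[2]\oplus\chi_{-k}[2]$ with $k\ge0$ even. By \cite{MR}, the packet consists of three inequivalent irreducible modules $A_{\mathfrak q}(\lambda)$, with Levi subgroups $\U(p,2-p)\times\U(2-p,p)$ and labels $(-1)^{p-1}$ for $p=0,1,2$. Those with $p=0,2$ are the holomorphic and antiholomorphic modules, whose restrictions to $K=\U(2)\times\U(2)$ are
\begin{equation}\label{hol}
(\det\boxtimes{\det}^{-1})^{\pm(k/2+1)}\otimes\mathrm{Sym}(\mathfrak p^\pm).
\end{equation}
A similitude with negative factor exchanges them.

The remaining places are finite, and (d) applies unless $\phi_v=\mu\boxtimes S_2$ with $\mu|_{F_v^\times}=\epsilon_{E_v/F_v}$. In that case we count lengths, as is done in \cite[\S3.3]{It}. Let $\St_\mu$ be the twist by $\mu$ of the Steinberg representation of $\GL_2(E_v)$. The standard module $\St_\mu|\cdot|_E^{1/2}\times\St_\mu|\cdot|_E^{-1/2}$ has length two. Its quotient has parameter $\phi_{\psi_v}$, and its generic submodule has parameter $\phi_0=(\mu\boxtimes S_3)\oplus\mu$. The Whittaker normalized twisted action on the standard module induces the normalized action on both. Thus (e) gives
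\[
\sum_{\Pi\in\Pi_{\psi_v}}\Pi=\Ind_P^G(\St_\mu|\det|_E^{1/2})-\sum_{\Pi\in\Pi_{\phi_0}}\Pi
\]
in the Grothendieck group. The induced representation has the same length as its Aubert dual $\Ind_P^G(\mu|\cdot|_E^{1/2}\circ\det)$, namely three \cite[Theorem 1.2]{KS}. Since $\Pi_{\phi_0}$ has two members, $\Pi_{\psi_v}$ has one.

Finally, let $v$ be endoscopic. By (c), $\pi(\psi_v,1)$ is the Langlands quotient of $\Ind_P^G(\rho|\det|_E^{1/2})$. This is the image of the intertwining operator to $\Ind_P^G(\rho|\det|_E^{-1/2})$.
\end{proof}

\subsection{Main theorem}\label{ss:main}
Let $\gamma$ be a character of the compact group $[\U(V_1)]$. The Miyawaki lift $\cM_{I_2(\tau)}(\gamma)$ is the space of functions
\[
\cM_\cF(\gamma)(h)=\int_{[\U(V_1)]}\cF(\alpha,h)\overline{\gamma(\alpha)}\,d\alpha\qquad(\cF\in I_2(\tau))
\]
on $[H]$.

At a nonsplit place, $\cS_{\phi_v\oplus\check\gamma_v^{-1}}$ is generated by $\cS_{\phi_v\otimes\chi_v}$ and the element acting by $-1$ on the last summand. Let $(\eta_v,1)$ be the character that extends $\eta_v$ and is trivial on this element. It exists unless $\phi_v=\check\gamma_v\oplus\check\gamma_v^{-1}$ and $\eta_v=-1$. When it does not exist, $\pi(\,\cdot\,,(\eta_v,1))$ means zero. We use the same notation for twists of this parameter.

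\begin{theo}[cf.\ {\cite[Theorem 3.12]{It}}]\label{T:main}
Assume that $\phi\neq\check\gamma\boxplus\check\gamma^{-1}$. Then $\cM_{I_2(\tau)}(\gamma)$ consists of cusp forms in $L^2_{\phi\boxplus\check\gamma^{-1}}$, and
\[
\cM_{I_2(\tau)}(\gamma)\simeq\bigotimes_v\sigma_v,\qquad\sigma_v=\pi\bigl(\phi_v\oplus\check\gamma_v^{-1},(\eta_v,1)\bigr).
\]
The factors are as follows.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $v$ splits, $\sigma_v$ is the irreducible representation of $\GL_3(F_v)$ with parameter $\phi_v\oplus\check\gamma_v^{-1}$.
\item Let $v$ be finite and nonsplit.
\begin{enumerate}
\renewcommand{\labelenumii}{(\roman{enumii})}
\item If $\phi_v\ne\check\gamma_v\oplus\check\gamma_v^{-1}$, then $\sigma_v$ is nonzero and irreducible.
\item If $\phi_v=\check\gamma_v\oplus\check\gamma_v^{-1}$, then $\sigma_v$ is the member with trivial label when $\eta_v=1$, and is zero when $\eta_v=-1$.
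\end{enumerate}
\item Let $v$ be real and nonsplit. Write $\phi_v=|\cdot|^t\chi_k\oplus|\cdot|^{-t}\chi_{-k}$ and $\check\gamma_v=\chi_{2s}$, with $t\in\C$, $k\in\Z_{\ge0}$ and $s\in\Z$.
\begin{enumerate}
\renewcommand{\labelenumii}{(\roman{enumii})}
\item If $t\neq0$, or $k$ is odd, or $|2s|>k$, then $\sigma_v$ is nonzero and irreducible.
\item If $t=0$, $k$ is even and $|2s|\le k$, then $\sigma_v$ is the member with trivial label when $\eta_v=1$, and is zero when $\eta_v=-1$.
\end{enumerate}
\end{enumerate}
In particular, the lift is nonzero exactly when all the $\sigma_v$ are nonzero, and it is then irreducible.
\end{theo}

\begin{rem}
Let $v$ be real with $\eta_v=-1$. By \eqref{hol}, the characters $z\mapsto z^s$ of $\U(V_1)(F_v)$ that occur in one summand of $\pi(\psi_v,-1)$ satisfy $2s>k$, and those in the other satisfy $2s<-k$. This has two consequences.
\begin{itemize}
\item The statement in \cite{It} has $|2s|<k$ in (c)(i) and $k\le|2s|$ in (c)(ii), and these inequalities must be reversed as above. Indeed, the lift vanishes for $|2s|\le k$ by what we have just said. If it also vanished for $|2s|\ge k$, then Fourier expansion on $[\U(V_1)]$ would give $\cF(1)=0$ for every $\cF\in I_2(\tau)$, which is absurd.
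\item At most one irreducible summand of $I_2(\tau)$ contains $\gamma_v$ at all such places. It accounts for the whole lift, and the other summands contribute zero. So the theorem also determines the lift with respect to each irreducible summand of $L^2_\psi$.
\end{itemize}
\end{rem}

\section{Hermitian Maass lifts}\label{S:hm}

\subsection{Overview}
After recalling the theta correspondence for $\U(3)\times G'$, we extend its Weil representation to the group $R$ of the introduction. Integrating the extended kernel against $\tau$ gives a space $\cH(\tau)$ of automorphic forms on $G$, defined in \S\ref{ss:near}. The goal of the section is the following counterpart of \cite[Theorem 4.1]{It}.

\begin{theo}\label{T:her}
$\cH(\tau)=I_2(\tau)$.
\end{theo}

\subsection{Theta lifts}\label{ss:theta}
Let $Y$ be the Hermitian space $\mathbb H\perp\langle1\rangle$, and put $q(y)=\langle y,y\rangle$. Let $\omega$ be the local or global Weil representation of $\U(Y)\times G'$ on the Schwartz space $\cS(Y)$, for $\psi_F$ and the splitting characters $1$ and $\chi$ \cite{Ku94}. It satisfies
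\begin{equation}\label{weil}
\omega(h,m(a))\varphi(y)=\chi(a)|a|_E^{3/2}\varphi(a^ch^{-1}y),\qquad
\omega(1,n(b))\varphi(y)=\psi_F(bq(y))\varphi(y).
\end{equation}
Its restriction to $\SL_2$ is the Weil representation of the six-dimensional quadratic space $(Y,q)$ over $F$, and so commutes with $\mathrm O(Y,q)$.

For an irreducible representation $\tau'$ of $G'(F_v)$, let $\Theta(\tau')$ be the (Hausdorff) space of $G'$-coinvariants of $\omega\otimes\tau'^\vee$. We use three local results.
\begin{enumerate}
\renewcommand{\labelenumi}{(T\arabic{enumi})}
\item $\Theta(\tau')$ has finite length, and its maximal semisimple quotient $\theta(\tau')$ is zero or irreducible \cite{Ho,Wa,Mi,GT}.
\item If $v$ is nonsplit and $\phi'=\phi_v\otimes\check\gamma$ for a character $\gamma$ of $\U(1)(F_v)$, then
\[
\theta\bigl(\pi(\phi'\otimes\chi_v,\eta)\bigr)=\pi\bigl(\phi'\oplus1,(\eta,1)\bigr).
\]
For finite $v$ this is \cite[Theorem 4.4]{GI} together with the statement (P2) proved there. For real $v$ it is due to Paul \cite{Pa}.
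\item If $v$ splits, then $\theta(\tau')\ne0$, by the Godement--Jacquet integral. At almost all $v$, if $\tau'$ is unramified with parameter $\phi'\otimes\chi_v$, then $\theta(\tau')$ is unramified with parameter $\phi'\oplus1$, and the lift of $\tau'$ to $\U(\langle1\rangle)$ vanishes unless $\phi'$ contains $1$ \cite{MVW,Mi}.
\end{enumerate}

Paul's result is phrased with Harish-Chandra parameters, so we give the translation. Let $\phi'=\chi_{2a}\oplus\chi_{2b}$ with integers $a\ge b$; for the other $\phi'$ both packets are singletons. A (limit of) discrete series of $\U(p,p')$ is given by its infinitesimal character, in decreasing order, and a word with $p$ letters $\mathsf P$ and $p'$ letters $\mathsf Q$. There is one letter for each entry, and equal adjacent entries must carry different letters. The label is $+$ at the entries where the word agrees with $\mathsf{PQP}\cdots$, and $-$ at the others.

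To lift to $\U(2,1)$, one switches the letters of the nonpositive entries of $(a,b)$ and inserts $0$ in front of these entries, with the letter that gives signature $(2,1)$. The lift is zero if no permitted word results (see also \cite[Theorem 4.1]{Ic}). Hence
\begin{equation}\label{real}
\mathsf{PQ}\mapsto\mathsf{PQP},\qquad
\mathsf{QP}\mapsto
\begin{cases}
\mathsf{QPP}&\text{if }b>0,\\
\mathsf{PPQ}&\text{if }a<0,\\
0&\text{if }a\ge0\ge b.
\end{cases}
\end{equation}
This is (T2), because for $a>0>b$ the label $(-,+,-)$ belongs to the compact group.

The references give (T2) for one of the two Whittaker data of $G'(F_v)$, depending only on $\psi_F$. To see that it is ours, consider the lift to $G'$ of the trivial character of $\U(\langle1\rangle)$. It has parameter $\chi_v\oplus\chi_v$ and lifts nontrivially to $\U(Y)$ by persistence, so (T2) forces its label to be trivial. It is generic for our datum, by evaluation of Schwartz functions at $1$.

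\subsection{The accidental isomorphism and the Weil representation}
Give $\wedge^2V$ the Hermitian form $\langle u_1\wedge u_2,u_1'\wedge u_2'\rangle=-\det(\langle u_i,u_j'\rangle)$, linear in the first variable. Let $e_1,\dots,e_4$ be an orthogonal basis of $V$ with $e_1\in V_1$, and put $a_i=\langle e_i,e_i\rangle$. Since $V=\mathbb H^2$, we can rescale $e_4$ so that $a_1a_2a_3a_4=1$. Put $\vol=e_1\wedge e_2\wedge e_3\wedge e_4$, and define an antilinear map $*$ of $\wedge^2V$ by
\[
x\wedge *y=\langle x,y\rangle\vol.
\]
For an even permutation $(i,j,k,l)$ we have $*(e_i\wedge e_j)=-a_ia_j\,e_k\wedge e_l$. So $*$ is an involution, preserves $\langle x,x\rangle$, and exchanges the orthogonal subspaces $V_1\wedge V_2$ and $\wedge^2V_2$. Let $X$ be the $F$-space of its fixed vectors, with the quadratic form $q(x)=\frac12\langle x,x\rangle$.

The Hermitian space $V_1\wedge V_2$ is isotropic and has determinant $-a_1^2$. We may therefore take it as $Y$, and then $\U(Y)=H$. The map $y\mapsto y+*y$ is an isometry $(Y,q)\to(X,q)$, by which we identify $\cS(Y)$ with $\cS(X)$.

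For $g\in\widetilde G$ put $r(g)=\nu(g)^{-1}\wedge^2g$, and let
\[
\widetilde R=\{(g,w)\in\widetilde G\times G'\mid\det g\det w=\nu(g)^2\},\qquad R=\widetilde R\cap(G\times G').
\]
Over $F$, $F_v$ or $\A$, the projections $\widetilde R\to\widetilde G$ and $R\to G'$ are surjective. The first has kernel $\SL_2$.

\begin{lemm}\label{L:ext}
Locally and globally, $\omega|_{\SL_2}$ extends to a representation $\Omega$ of $\widetilde R$ on $\cS(X)$ such that
\begin{equation}\label{Omega}
\Omega(g,m(a))\varphi(x)=\chi(a)|a|_E^{3/2}\varphi(a^cr(g)^{-1}x)\qquad\text{for }(g,m(a))\in\widetilde R.
\end{equation}
The functional $\vartheta(\varphi)=\sum_{x\in X(F)}\varphi(x)$ is invariant under $\widetilde R(F)$. If $((\alpha,h),w)\in R$, then
\[
\Omega((\alpha,h),w)=\omega(\alpha h,w).
\]
\end{lemm}

\begin{proof}
The map $r(g)$ preserves the Hermitian form and multiplies the wedge pairing by $\det g/\nu(g)^2=a^c/a$. Hence $\beta=a^cr(g)^{-1}$ multiplies both by $aa^c$. It therefore commutes with $*$, and is a similitude of $X$ with factor $aa^c$. Thus \eqref{Omega} defines a representation of the group of pairs $(g,m(a))$ in $\widetilde R$. It agrees with $\omega$ on the intersection of that group with $\SL_2$.

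Multiplication by $a^c$ on $Y$ is also a similitude with factor $aa^c$. So $\Omega(g,m(a))$ differs from $\omega(1,m(a))$ by the action of an element of $\mathrm O(X)$, and the two operators conjugate $\omega|_{\SL_2}$ in the same way. The representations of the two subgroups therefore combine to one of their product $\widetilde R$. The rational points of each subgroup preserve $\vartheta$.

If $g=(\alpha,h)$, then $\beta$ acts on $Y$ by $a^c(\alpha h)^{-1}$, and $\beta(y+*y)=\beta y+*\beta y$. Comparing \eqref{Omega} with \eqref{weil} gives the last assertion.
\end{proof}

We define an isomorphism from $H\times G'$ onto the part of $R$ over $\U(V_1)\times H$ by
\[
\iota(h,w)=\bigl((\alpha,h),\alpha^{-1}w\bigr),\qquad\alpha=\det h\det w.
\]
The lemma and \eqref{weil} give $\Omega(\iota(h,w))=\chi(\alpha)^{-1}\omega(h,w)$. Since $\tau$ has central character $\chi$, we also have $\tau(\alpha^{-1}w)=\chi(\alpha)^{-1}\tau(w)$. These factors cancel after complex conjugation of $\tau$. We obtain, locally and globally, the identity on which the proof rests:
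\begin{equation}\label{key}
(\Omega\otimes\overline\tau)\circ\iota=\omega\otimes\overline\tau .
\end{equation}

\subsection{The space $\cH(\tau)$ and its near equivalence class}\label{ss:near}
For $\varphi\in\cS(X(\A))$, $f\in\tau$ and $(g,w)\in\widetilde R(\A)$, put
\begin{equation}\label{F}
\cF_{\varphi,f}(g)=\int_{[\SL_2]}\vartheta\bigl(\Omega(g,w_0w)\varphi\bigr)\overline{f(w_0w)}\,dw_0.
\end{equation}
This is independent of $w$ and left invariant under $\widetilde G(F)$. The map $\varphi\otimes\overline f\mapsto\cF_{\varphi,f}$ is $\widetilde R(\A)$-equivariant. Let $\cH(\tau)$ be the space obtained by restricting its image to $G(\A)$. For $\delta\in\widetilde G(F)$ we have $\cF_{\varphi,f}(\delta^{-1}g\delta)=\cF_{\varphi,f}(g\delta)$, so $\cH(\tau)$ is stable under conjugation by $\widetilde G(F)$.

\begin{lemm}\label{L:disc}
$\cH(\tau)$ is a nonzero subrepresentation of the discrete spectrum.
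\end{lemm}

\begin{proof}
On $\mathrm{SU}(V)$, the function \eqref{F} is the usual theta lift of $f|_{\SL_2}$ to $\mathrm O(X)$, pulled back by the isogeny $r\colon\mathrm{SU}(V)\to\mathrm{SO}(X)$. The Witt index of $X$ is two, so this lift is in the stable range and is nonzero \cite{Ra}. Hence $\cF_{\varphi,f}(1)\ne0$ for some $\varphi$ and $f$. Theta lifts are finite under the center of the enveloping algebra. The center of $G$ acts trivially, because $(z,z^{-2})\in R$ acts trivially on $\Omega\otimes\overline\tau$. So the $\cF_{\varphi,f}$ are automorphic forms on $G$, and it remains to check that they are square integrable.

A Siegel set of $G$ is contained in $A^+C$, where $C$ is compact and $A^+$ consists of the elements $d=\mathrm{diag}(d_1,d_2,d_2^{-1},d_1^{-1})$ with $d_i\in\mathbb R_{>0}\subset\A^\times$ and with $|d_1/d_2|_F$ and $|d_2|_F$ bounded below. The eigenvalues of $r(d)$ on $X$ are $(d_1d_2)^{\pm1}$, $(d_1/d_2)^{\pm1}$, $1$, $1$. Therefore
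\[
\sum_{x\in X(F)}|\varphi(r(d)^{-1}x)|\ll|d_1d_2|_F\,|d_1/d_2|_F=|d_1|_F^2.
\]
The implied constant grows moderately when $\varphi$ is translated by $R(\A)$, and $f$ decreases rapidly. So $\cF_{\varphi,f}\ll|d_1|_F^2$ on $dC$. The modulus character of the Borel subgroup is $|d_1|_F^6|d_2|_F^2$, and
\[
|d_1|_F^4\cdot|d_1|_F^{-6}|d_2|_F^{-2}=|d_1/d_2|_F^{-2}|d_2|_F^{-4}
\]
is integrable on $A^+$.
\end{proof}

We say that an irreducible unitary representation $\Pi_v$ of $G(F_v)$ is \emph{attached to} $\tau_v^\eta$ if it is an $R(F_v)$-quotient of $\Omega\otimes\overline{\tau_v^\eta}$. By Lemma \ref{L:disc}, $\cH(\tau)$ is a direct sum of irreducible representations. Every local component of every summand is attached to the corresponding component of $\tau$.

\begin{lemm}\label{L:near}
$\cH(\tau)\subset L^2_\psi$.
\end{lemm}

\begin{proof}
Let $\Pi$ be an irreducible summand, and let $v$ be a finite place at which all the data are unramified. Embed $\tau_v$ in the principal series induced from $m(a)\mapsto\xi(a)\chi_v(a)$, so that $\phi_v=\xi\oplus\xi^*$. It suffices to show that $\Pi_v$ is a quotient of $\Ind_P^G(\xi^*\circ\det)$, whose unramified constituent has parameter $\phi_{\psi_v}$.

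We have a nonzero map $\Omega\to\Pi_v\otimes\tau_v$. Evaluating the second factor at $1$ gives a nonzero map $\ell\colon\cS(X)\to\Pi_v$. It is invariant under the $n(b)$, so it factors through restriction to the cone $q=0$. It is equivariant for the action
\[
\varphi(x)\mapsto\xi(a)^{-1}|a|_E\,\varphi(a^cr(g)^{-1}x)
\]
of the pairs $(g,m(a))\in R$, which act on $\Pi_v$ through $g$. In particular it is invariant under $F_v^\times=\{(1,m(a))\mid a\in F_v^\times\}$. By \eqref{bound}, $\xi\ne|\cdot|_E$ on $F_v^\times$, so $\ell$ does not factor through $\varphi\mapsto\varphi(0)$. Thus $\Pi_v$ is a quotient of the $F_v^\times$-coinvariants of $\cS(X_0)$, where $X_0=\{x\ne0\mid q(x)=0\}$.

For $x\in X$ we have $x\wedge x=2q(x)\vol$. So every $x\in X_0$ spans $\wedge^2L'$ for some plane $L'\subset V$, componentwise if $v$ splits. Since $*$ maps $\wedge^2L'$ to $\wedge^2L'^\perp$, the planes that arise are exactly the totally isotropic ones. Hence $X_0$ is a principal $F_v^\times$-bundle over $G/P$, and the coinvariants are the sections of a line bundle, obtained by integrating along the fibers. For $x_0\in X_0\cap\wedge^2L$, the section attached to $\varphi$ is
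\[
\Phi(g)=\int_{a^c/a=\det g}\xi(a)^{-1}|a|_E\,\varphi(a^cr(g)^{-1}x_0)\,d^\times a.
\]
Let $p\in P$ and $b=\det(p|_L)$. Then $r(p)x_0=bx_0$ and $\det p=b/b^c$. The substitution $a\mapsto b^ca$ gives $\Phi(pg)=\xi^*(b)|b|_E\Phi(g)$. As $|b|_E$ is the square root of the modulus character of $P$, the coinvariants are $\Ind_P^G(\xi^*\circ\det)$.
\end{proof}

\subsection{The proof of Theorem \ref{T:her}}\label{ss:labels}
It remains to match the labels at an endoscopic place $v$. The group $\U(V_1)(F_v)$ is compact. For a character $\gamma$ of it, let $\Pi_v[\gamma]$ be the $\gamma$-eigenspace of $\Pi_v$, a representation of $H(F_v)$. The sum of these eigenspaces is dense in $\Pi_v$.

\begin{lemm}\label{L:branch}
If $\Pi_v$ is attached to $\tau_v^\eta$, then every nonzero $\Pi_v[\gamma]$ is isomorphic to $\pi(\phi_v\oplus\check\gamma^{-1},(\eta,1))$. In particular, $\Pi_v$ is not attached to both $\tau_v^{+}$ and $\tau_v^{-}$.
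\end{lemm}

\begin{proof}
Compose the surjection $\Omega\otimes\overline{\tau_v^\eta}\to\Pi_v$ with the projection to $\Pi_v[\gamma]$. On this eigenspace $\iota(h,w)$ acts by $\gamma(\det h\det w)\Pi_v(1,h)$. By \eqref{key}, $\Pi_v[\gamma]\otimes\gamma$ is therefore a quotient of $\Theta(\tau_v^\eta\otimes\gamma)$. It has finite length and is unitary, so it is semisimple. Now apply (T1) and (T2).
\end{proof}

\begin{lemm}\label{L:plus}
$\pi(\psi_v,1)$ is not attached to $\tau_v^-$.
\end{lemm}

\begin{proof}
The plane $L$ has a basis $u_0$, $e_1+u$ with $u_0,u\in V_2$. Here $u_0$ is isotropic, and $u$ is anisotropic and orthogonal to $u_0$. Let $N\subset H(F_v)$ be the unipotent radical of the Borel subgroup stabilizing $E_vu_0$. An element $n\in N$ fixes $e_1$ and $u_0$ and sends $u$ to $u+b(n)u_0$, where $b\colon N\to E_v$ is the abelianization map. Thus $N$ lies in $P$ and maps onto a maximal unipotent subgroup of $\GL(L)$. A nontrivial character of that subgroup pulls back to a generic character of $N$.

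Let $\Pi_v=\pi(\psi_v,1)$, embedded in $\Ind_P^G(\rho|\det|_E^{-1/2})$ as in Lemma \ref{L:packet}. Evaluation at $1$ maps $\Pi_v$ onto the space of $\rho$. Composing it with a Whittaker functional of $\rho$ gives a nonzero functional on $\Pi_v$ that transforms under $N$ by a generic character. It is nonzero on some $\Pi_v[\gamma]$, which is therefore generic. If $\Pi_v$ is attached to $\tau_v^\eta$, then Lemma \ref{L:branch} and \S\ref{ss:local}(b) give $\eta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:her}]
Let $v$ be endoscopic. We first show that every member of $\Pi_{\psi_v}$ with label $-1$ is attached to $\tau_v^-$. By \S\ref{ss:ikeda} there is a cuspidal $\tau'$ with parameter $\phi\otimes\chi$ and component $\tau_v^-$: take the label $-1$ at $v$ and, if $\phi$ is not cuspidal, at one other nonsplit place. The $v$-component of a summand of $\cH(\tau')$ is attached to $\tau_v^-$. It lies in $\Pi_{\psi_v}$ by Lemma \ref{L:near}, and has label $-1$ by Lemma \ref{L:plus}. If $v$ is finite, it is the only such member. If $v$ is real, we obtain the other by conjugating the summand by an element $\delta\in\widetilde G(F)$ with $\nu(\delta)=-1$.

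By Lemma \ref{L:branch}, no member with label $-1$ is attached to $\tau_v^+$. Together with Lemma \ref{L:plus}, this shows that a member attached to $\tau_v^\eta$ has label $\eta$. Hence $0\ne\cH(\tau)\subset I_2(\tau)$.

By Lemma \ref{L:packet}, a summand of $I_2(\tau)$ is specified by a choice of one of two members at each real place with $\eta_v=-1$. Conjugation by $\delta\in\widetilde G(F)$ preserves $\cH(\tau)$, and changes this choice exactly where $\nu(\delta)$ is negative. Since $\nu(\widetilde G(F))=F^\times$ realizes all signs, $\cH(\tau)$ contains every summand.
\end{proof}

\section{The proof of the main theorem}\label{S:mt}

For a cuspidal representation $\tau'$ of $G'(\A)$, the global theta lift $\theta(\tau')$ is the representation of $H(\A)$ generated by the functions
\[
\theta_\varphi(f')(h)=\int_{[G']}\vartheta\bigl(\omega(h,w)\varphi\bigr)\overline{f'(w)}\,dw\qquad(\varphi\in\cS(Y(\A)),\ f'\in\tau').
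\]

\subsection{The Miyawaki lift is a theta lift}

\begin{prop}\label{P:point}
For $\cF=\cF_{\varphi,f}$ and $h\in H(\A)$ we have
\[
\cM_\cF(\gamma)(h)=\gamma(\det h)^{-1}\,\theta_\varphi(f\otimes\gamma)(h).
\]
Consequently $\cM_{I_2(\tau)}(\gamma)=\theta(\tau\otimes\gamma)\otimes\gamma^{-1}$.
\end{prop}

\begin{proof}
Given $\alpha$, choose $w\in G'(\A)$ with $\alpha=\det h\det w$. Then $\iota(h,w)$ lies over $(\alpha,h)$, so \eqref{F} and \eqref{key} give
\[
\cF(\alpha,h)\overline{\gamma(\alpha)}=\gamma(\det h)^{-1}\int_{[\SL_2]}\vartheta\bigl(\omega(h,w_0w)\varphi\bigr)\overline{(f\otimes\gamma)(w_0w)}\,dw_0.
\]
As $\alpha$ runs over $[\U(1)]$, so does $\det w$. By \eqref{exact}, the two integrals combine to the absolutely convergent integral over $[G']$. The last assertion follows from Theorem \ref{T:her}.
\end{proof}

\subsection{Reduction to local theta lifts}
We use the following case ($n=2$, $m=3=d(n)+1$) of \cite[Theorems 1.2 and 1.3]{GQT}. Suppose that the global theta lift of $\tau'$ to $\U(\langle1\rangle)$ vanishes. Then $\theta(\tau')$ is cuspidal, by the tower property. If moreover all the $\Theta(\tau'_v)$ are nonzero, then the complete standard L-function $L(s,\tau'\times\chi^{-1})$ is holomorphic at $s=1$, and $\theta(\tau')\neq0$ if and only if its value there is nonzero.

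\begin{prop}\label{P:global}
If $\phi\ne\check\gamma\boxplus\check\gamma^{-1}$, then $\theta(\tau\otimes\gamma)$ is cuspidal and isomorphic to $\bigotimes_v\theta(\tau_v\otimes\gamma_v)$.
\end{prop}

\begin{proof}
Put $\tau'=\tau\otimes\gamma$. Suppose that its lift to $\U(\langle1\rangle)$ is nonzero. By (T3), $\phi_v\otimes\check\gamma_v$ contains $1$ for almost all $v$. Since $\det\phi_v=1$, this means that $\phi_v=\check\gamma_v\oplus\check\gamma_v^{-1}$, and strong multiplicity one contradicts the hypothesis. So that lift vanishes, and $\theta(\tau')$ is cuspidal.

Thus $\theta(\tau')$ is a semisimple quotient of $\bigotimes_v\Theta(\tau'_v)$. By (T1), it is either zero or isomorphic to $\bigotimes_v\theta(\tau'_v)$. The function $L(s,\tau'\times\chi^{-1})$ is the product of a partial L-function $L^S(s,\phi\otimes\check\gamma)$, which has no zero at $s=1$ by \cite{JS}, and finitely many local factors, which have no zeros. Hence $\theta(\tau')\ne0$ whenever all the local lifts are nonzero.
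\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Propositions \ref{P:point} and \ref{P:global}, the lift $\cM_{I_2(\tau)}(\gamma)$ is cuspidal and
\[
\cM_{I_2(\tau)}(\gamma)\simeq\bigotimes_v\bigl(\theta(\tau_v\otimes\gamma_v)\otimes\gamma_v^{-1}\bigr).
\]
It lies in $L^2_{\phi\boxplus\check\gamma^{-1}}$ by (T3). At a nonsplit place the factor is $\sigma_v$ by (T2). At a split place the factor is nonzero by (T3), and if the whole product is nonzero, it must be the only member $\sigma_v$ of the local packet. This proves the isomorphism and (a).

Assertion (b) follows from the definition of $(\eta_v,1)$ and the bijectivity of the labelling at finite places. In (c), if $t\ne0$ or $k$ is odd, then $\eta_v=1$ and $\sigma_v$ is the member with trivial label. Otherwise we apply \eqref{real} with $a=s+k/2$ and $b=s-k/2$. The condition $a\ge0\ge b$ is then $|2s|\le k$.
\end{proof}

\end{document}
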